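\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{propo}{Proposition}[section]
\newtheorem{corol}[propo]{Corollary}
\newtheorem{theor}[propo]{Theorem}
\newtheorem{lemma}[propo]{Lemma}
\theoremstyle{definition}
\newtheorem{defin}[propo]{Definition}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Ac}{\mathcal{A}}
\newcommand{\Bc}{\mathcal{B}}
\newcommand{\Oc}{\mathcal{O}}
\DeclareMathOperator{\mdr}{mdr}

\title[Semistability is combinatorial up to ten lines]
{Semistability is combinatorial for arrangements of at most ten lines}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that over any field the intersection lattice of an arrangement of at most ten lines determines whether its logarithmic bundle is semistable. This settles the case left open by Anghel, Anghel and Stan, and shows that their complex counterexample with twelve lines is as small as possible. We also extend their construction and obtain complex counterexamples for every even number of lines from twelve on, except for $14$, $18$ and $26$.
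\end{abstract}

\maketitle

\section{Introduction}

The derivations tangent to an arrangement $\Ac$ of $n$ lines in $\PP^2$ define a vector bundle of rank two, the logarithmic bundle of $\Ac$. A property of this bundle is called {\it combinatorial} if, over a fixed field, it depends only on the intersection lattice. \textsc{Terao}'s conjecture \cite[Conj.\ 4.138]{OT} predicts that being a sum of line bundles is such a property. The conjecture is open over $\CC$, and \textsc{Tsujie} \cite{T} has disproved it over $\FF_{121}$.

Two related conjectures concern complex arrangements. The first says that the splitting type on a general line is combinatorial. This holds for $n\le 20$ by work of \textsc{Anghel} and \textsc{Stan} \cite{AS}, and fails for $n=21$ \cite{AAS}. The second, due to \textsc{Abe} (see \cite[\S 1, Remark (4)]{AAS}), says that stability and semistability are combinatorial. \textsc{Dimca} and \textsc{Pokora} \cite{DP} found two arrangements of nine lines with the same lattice, one stable and one strictly semistable. \textsc{Anghel}, \textsc{Anghel} and \textsc{Stan} \cite{AAS} then found two arrangements of twelve lines with the same lattice, one stable and one not semistable. They observed that semistability is combinatorial for $n\le 9$ and for $n=11$, and left the case $n=10$ open. The results on splitting types do not decide it, because a bundle of generic type $(4,5)$ can be stable or unstable.

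We show that semistability is combinatorial for ten lines. The proof covers all $n\le 10$, works in every characteristic, and needs no computer. We delete lines as long as some line carries many intersection points. A smallest counterexample then has a point of multiplicity three or four, and the lines missing this point are dual to at most six points of an affine plane which determine few directions. These configurations can be treated by hand.

For larger even $n$ we obtain complex counterexamples unless $n$ is $14$, $18$ or $26$. We do not decide these three cases.

Section \ref{prel} contains the definitions and the deletion lemma. In Section \ref{pencil} we translate the existence of a derivation of small degree into a condition on secants. Section \ref{small} determines the shape of a smallest counterexample, and Section \ref{six} treats the resulting configurations. The examples are constructed in Section \ref{series}, and the last section collects the results.

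\section{Preliminaries on line arrangements}\label{prel}

Let $K$ be a field, $S=K[x,y,z]$ and $\theta_E=x\partial_x+y\partial_y+z\partial_z$. Extending $K$ changes none of the invariants below, so we assume that $K$ is algebraically closed.

\begin{defin}
Let $\Ac$ be a set of $n\ge 1$ lines $H=\{\alpha_H=0\}$ in $\PP^2$. The {\it multiplicity} of a point is the number of lines of $\Ac$ through it. For $H\in\Ac$ let $n_H$ be the number of points of multiplicity at least two on $H$. We write $L(\Ac)$ for the intersection lattice and
\[ D(\Ac)=\{\theta\in \operatorname{Der}_K(S)\mid \theta(\alpha_H)\in\alpha_HS \text{ for all } H\in\Ac\}. \]
This module is graded by the degree of the coefficients. The least degree of a homogeneous element of $D(\Ac)\setminus S\theta_E$ is denoted $\mdr\Ac$.
\end{defin}

The logarithmic bundle is the sheaf associated to $D(\Ac)/S\theta_E$. It has rank two and first \textsc{Chern} class $1-n$. It is {\it semistable} if and only if $\mdr\Ac\ge (n-1)/2$, and {\it stable} if and only if this inequality is strict. We apply the same words to $\Ac$. Note that $\mdr\Ac=0$ if and only if all lines pass through one point, and that $D(\Ac)\setminus S\theta_E$ has elements in every degree $\ge\mdr\Ac$.

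The following facts on addition and deletion are known, see \cite{ADS} and \cite[\S 2.1]{AS}. We include the proof because we need them in every characteristic.

\begin{lemma}\label{del}
Let $n\ge 2$, $H\in\Ac$ and $\Ac'=\Ac\setminus\{H\}$.
\begin{enumerate}
\item $\mdr\Ac'\le\mdr\Ac\le\mdr\Ac'+1$.
\item If $\mdr\Ac\le r$ and $n_H\ge r+2$, then $\mdr\Ac'\le r-1$.
\end{enumerate}
\end{lemma}
\begin{proof}
Part (1) follows from $\alpha_HD(\Ac')\subseteq D(\Ac)\subseteq D(\Ac')$.

For (2) let $\alpha_H=z$, and let $\theta\in D(\Ac)\setminus S\theta_E$ have degree $r$. At a point lying on two lines, $\theta$ is proportional to $\theta_E$. The restriction of $x\theta(y)-y\theta(x)$ to $H$ is thus a binary form of degree $r+1$ with at least $r+2$ zeros, so it vanishes. Hence $\theta=h\theta_E+z\theta'$ with $h\in S$ and $\theta'$ of degree $r-1$. Then $\theta'\in D(\Ac')\setminus S\theta_E$.
\end{proof}

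\section{Pencils and secants}\label{pencil}

Let $P=(0:0:1)$ be a point of multiplicity $m\ge 2$. The lines of $\Ac$ through $P$ are given by $m$ linear forms in $x,y$, whose product we call $f$. The other $N=n-m$ lines have equations $z=\ell$, where $\ell$ runs through a subset $X$ of the affine plane $Kx+Ky$.

\begin{defin}
The $m$ linear factors of $f$ are directions in this affine plane, the {\it main directions}. A {\it secant} is an affine line containing at least two points of $X$. It is {\it ordinary} if it contains exactly two, and {\it exceptional} if its direction is not a main direction. We call affine lines {\it concurrent} if they have a common point or are all parallel.
\end{defin}

A point $p\ne P$ of $\PP^2$ corresponds to the affine line $\{\ell\mid \ell(p)=z(p)\}$. The exceptional secants correspond to the intersection points of $\Ac$ with $f(p)\ne 0$. Points are collinear if and only if the corresponding affine lines are concurrent, and they lie on a line through $P$ if and only if these affine lines are parallel.

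The lattice $L(\Ac)$ and the choice of $P$ determine which subsets of $X$ are collinear. They also determine which main direction, if any, each secant has. They need not determine whether the exceptional secants are concurrent.

The next proposition is an elementary form of the exact sequence which \textsc{Faenzi} and \textsc{Vall\`es} \cite{FV} attach to a multiple point; compare \cite[Lemma 2.3]{AAS}.

\begin{propo}\label{sec}
With the above notation:
\begin{enumerate}
\item If there is no exceptional secant, then $\mdr\Ac\le m-1$.
\item If the exceptional secants are parallel, or if they are ordinary and concurrent, then $\mdr\Ac\le m$.
\item If $\mdr\Ac\le m<N$, then the exceptional secants are concurrent. If moreover one of them is not ordinary, then they are parallel.
\end{enumerate}
\end{propo}
\begin{proof}
Choose a derivation $\delta$ of $K[x,y]$ of degree $m-1$ with $x\delta(y)-y\delta(x)=f$. A linear form $\lambda\in K[x,y]$ divides $\delta(\lambda)$ if and only if it divides $f$. The derivations of $S$ tangent to the $m$ lines through $P$ have the basis $\theta_E,\delta,\partial_z$. Modulo $\theta_E$, the elements of $D(\Ac)$ of degree $r$ are therefore the derivations $q\delta+g\partial_z$ with $\deg q=r+1-m$, $\deg g=r$ and
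\begin{equation}\label{int}
g\equiv q\,\delta(\ell) \pmod{z-\ell}\qquad\text{for all }\ell\in X.
\end{equation}

Fix $q$. If \eqref{int} is solvable in $\Oc_{\PP^2}(r)$ near every point, then the local solutions glue to a section on the reduced curve $\prod_{\ell\in X}(z-\ell)=0$. This section comes from a form $g$, because $H^1(\PP^2,\Oc(r-N))=0$. So it suffices to study \eqref{int} at the singular points of this curve.

Let $p$ be such a point. The elements of $X$ on the corresponding secant are $\ell_0+c\lambda$, where $\lambda(p)=0$ and $c$ runs through a set $C\subset K$ with $|C|\ge 2$. If $\lambda$ is a main direction, then
\[ g=q\,\delta(\ell_0)+q\,(z-\ell_0)\,\delta(\lambda)/\lambda \]
is a local solution.

Suppose that the secant is exceptional, so that $\delta(\lambda)(p)\ne 0$. Use $\lambda$ and $w=z-\ell_0$ as affine coordinates at $p$, and put $G=g-q\delta(\ell_0)$ and $U=q\delta(\lambda)$. Then \eqref{int} reads
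\[ G(\lambda,c\lambda)=c\,U(\lambda,c\lambda)\qquad\text{for all }c\in C. \]
The constant terms force $U(p)=0$, that is, $q(p)=0$. If $|C|=2$, this is also sufficient, since functions on the two branches of a node glue when they agree at the node. If $|C|\ge 3$, the linear terms give
\[ G_\lambda(p)+c\,G_w(p)=c\,U_\lambda(p)+c^2\,U_w(p) \]
for three values of $c$. Hence $U_w(p)=0$, that is, $\partial_zq(p)=0$.

Now (1) follows by taking $q=1$. If the exceptional secants are parallel, we add the corresponding line through $P$ and apply (1). If they are ordinary and concurrent, we take for $q$ a nonzero linear form vanishing at the corresponding points. This proves (2).

In (3) there is a nonzero solution $(q,g)$ with $r=m$. Here $q\ne 0$, as otherwise $g$ would vanish on $N>m$ lines. The line $q=0$ contains all points corresponding to exceptional secants. If one of these secants is not ordinary, then $\partial_zq=0$, so the line passes through $P$.
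\end{proof}

\section{A smallest counterexample}\label{small}

\begin{defin}
A {\it bad triple} $(\Ac,\Bc,r)$ consists of two arrangements of $n$ lines over $K$ with isomorphic lattices and an integer $r\ge 0$ such that
\[ 2r+2\le n\le 10,\qquad \mdr\Ac\le r<\mdr\Bc. \]
It is {\it minimal} if $n$ is as small as possible.
\end{defin}

Our aim is to show that bad triples do not exist. We use the isomorphism to identify the lines and the intersection points of $\Ac$ with those of $\Bc$.

\begin{propo}\label{shape}
Let $(\Ac,\Bc,r)$ be a minimal bad triple. Then there is a point $P$ of multiplicity $m=r$, and with respect to $P$ the following hold.
\begin{enumerate}
\item $(m,N)$ is $(3,5)$, $(3,6)$ or $(4,6)$.
\item Each point of $X$ lies on at most one exceptional secant.
\item In each main direction, $X$ is covered by at most $m$ parallel lines.
\item Either there are exactly two exceptional secants, not both ordinary, or $(m,N)=(4,6)$ and there are exactly three, all ordinary.
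\end{enumerate}
\end{propo}
\begin{proof}
Since $\mdr\Bc>0$, the lines have no common point. Thus $r\ge 1$. If $n_H\ge r+2$ for some $H$, then Lemma \ref{del} shows that
$(\Ac\setminus\{H\},\Bc\setminus\{H\},r-1)$ is a smaller bad triple. Hence
\begin{equation}\label{nH}
n_H\le r+1\qquad\text{for all }H.
\end{equation}
In particular all multiplicities are at most $r+1$. A point of multiplicity $r+1$ would have no exceptional secant by \eqref{nH}, and Prop.\ \ref{sec}(1) would give $\mdr\Bc\le r$. So the largest multiplicity $m$ is at most $r$. Counting the other lines along one line, we get
\[ 2r+1\le n-1\le (r+1)(m-1)\le r^2-1. \]
Therefore either $r=m=3$ and $n\in\{8,9\}$, or $r=4$, $n=10$ and $m\in\{3,4\}$. If $n=10$ and $m=3$, then by \eqref{nH} every line contains exactly four triple points. This is impossible because $3\nmid 40$. We obtain $m=r$ and (1).

Statements (2) and (3) are \eqref{nH} for the lines missing $P$ and for the lines through $P$ respectively.

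If there were at most one exceptional secant, or exactly two and both ordinary, then Prop.\ \ref{sec} would give $\mdr\Bc\le r$. By (2), three or more exceptional secants can occur only if $N=6$ and there are exactly three, all ordinary. Finally, for $(m,N)=(3,6)$ the inequality $n-1\le(r+1)(m-1)$ is an equality. Then there are no double points, so no exceptional secant is ordinary. This proves (4).
\end{proof}

\section{Configurations of at most six points}\label{six}

Throughout this section $\Ac$ and $\Bc$ have isomorphic lattices, and $P$ is a point satisfying (1)--(3) of Prop.\ \ref{shape}. We treat the two alternatives in (4) separately.

\subsection{Two exceptional secants}

\begin{propo}\label{two}
Assume that there are exactly two exceptional secants $L_0,L_1$ and that $|L_0\cap X|\ge 3$. If they are parallel for $\Ac$, then they are parallel for $\Bc$.
\end{propo}
\begin{proof}
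Assume that they are parallel for $\Ac$ but not for $\Bc$. For $\Ac$ choose affine coordinates with $L_i\cap X=S_i\times\{i\}$, $i=0,1$. For $\Bc$ take $L_0$ and $L_1$ as the coordinate axes. Their intersection is not in $X$.

Let $a,a'\in L_0\cap X$, and let $b\ne b'$ in $L_1\cap X$. The secants $ab$ and $a'b'$ have main directions, so the lattice determines whether they are parallel. In terms of the coordinates along $L_0$ and $L_1$, being parallel means $a'-a=b'-b$ for $\Ac$ and $a'/a=b'/b$ for $\Bc$.

Suppose that $K$ has characteristic $p>0$ and that $S_0$ contains a coset of $\FF_p\cdot(b'-b)$. Going around this coset gives $(b'/b)^p=1$ for $\Bc$, and hence $b'=b$, which is false. So in any characteristic $S_0$ splits into $k\ge 1$ maximal arithmetic progressions of difference $b'-b$, none of which closes up. The secants joining $b$ and $b'$ to $L_0\cap X$ then have $|S_0|+k$ different directions. Since $m\le 4$, we get $m=4$, $|S_0|=3$ and $k=1$. In particular $N=6$, and the characteristic is neither $2$ nor $3$.

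A progression of length three now determines its difference up to sign. Hence all differences of distinct elements of $S_1$ agree up to sign, which forces $|S_1|=2$. After a change of coordinates, $S_0=\{0,1,2\}$ and $S_1=\{0,1\}$. The main directions for $\Ac$ are then $(\sigma,1)$ with
\[ \sigma\in\Sigma=\{-2,-1,0,1\}. \]

Let $(u,t)$ be the sixth point, so $t\ne 0,1$. It lies on no exceptional secant. Thus $u/t$, $(u-1)/t$, $(u-2)/t$ belong to $\Sigma$, and $u,t$ lie in the prime field.

In characteristic $5$ this is impossible: six points of $\FF_5^2$ determine all six directions, whereas $X$ determines only five. In characteristic $0$ or at least $7$, three distinct elements of $\Sigma$ in arithmetic progression are consecutive, because $|\sigma_1-2\sigma_2+\sigma_3|\le 5$ for the corresponding integers. Hence $t=-1$ and $u\in\{1,2\}$. The secant through $(u,-1)$ and $(u-1,1)$ then gives $-\frac12\in\Sigma$, a contradiction.
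\end{proof}

\subsection{Three ordinary exceptional secants}

\begin{propo}\label{three}
Assume that $(m,N)=(4,6)$ and that there are three exceptional secants. Then they are concurrent for $\Ac$ if and only if they are concurrent for $\Bc$.
\end{propo}
\begin{proof}
Write $X=\{a,a',b,b',c,c'\}$, where $aa'$, $bb'$, $cc'$ are the exceptional secants. We view the other twelve pairs as the edges of an octahedron. Every edge has a main direction. By Prop.\ \ref{shape}(3), every main direction occurs for at least two edges.

A collinear triple is a face of the octahedron, and no four points of $X$ are collinear. So two collinear faces either are opposite or share exactly one vertex. We distinguish cases according to the collinear faces. All case distinctions below depend only on the lattice, and in each case the answer depends only on $K$.

\smallskip
{\it Case 1: No collinear face.}
The edges of one direction form a matching. Since there are twelve edges, all four matchings are perfect. Two of them form a hexagon $v_1,\ldots,v_6$, and in suitable coordinates
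\begin{gather*}
v_1=(x_1,y_3),\quad v_2=(x_1,y_1),\quad v_3=(x_2,y_1),\\
v_4=(x_2,y_2),\quad v_5=(x_3,y_2),\quad v_6=(x_3,y_3)
\end{gather*}
with distinct $x_1,x_2,x_3$. The nine diagonals are divided into three perfect matchings, namely the two other main directions and the exceptional secants. Each contains an odd number of the long diagonals $14$, $25$, $36$. So they are
\[ M_1=\{14,26,35\},\quad M_2=\{25,13,46\},\quad M_3=\{36,15,24\}. \]
After rotating the labels and rescaling $y$, we may assume that $M_3$ is exceptional and that $x+y$ is constant on each edge of $M_1$. Then
\[ y_3-y_2=x_2-x_1,\quad y_1-y_3=x_3-x_1,\quad y_1-y_2=x_3-x_2. \]
These equations imply $2(x_2-x_1)=0$, so the characteristic is $2$. Put $A=x_2+x_3$, $B=x_1+x_3$, $C=x_1+x_2$. The slopes in $M_2$ are $A/B$, $B/C$, $C/A$, and they are equal. The slopes in $M_3$ are their inverses. Hence the exceptional secants are parallel.

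\smallskip
{\it Case 2: Exactly one collinear face $abc$.}
Its direction occurs for at most four edges. The edges of any other direction form a matching. If such a matching contains an edge of $a'b'c'$, then it is not perfect, since it would otherwise contain an edge of $abc$. This applies to at least two directions. There are thus at most $4+2+2+3=11$ edges, so the case does not occur.

\smallskip
{\it Case 3: Exactly two collinear faces, with a common vertex.}
Let $abc$ lie on the $x$-axis and $a'b'c$ on the $y$-axis. The four edges at $c'$ have four different directions. The only other edges off the axes are $ab'$ and $a'b$. Hence each of the two oblique main directions consists of one of these and a disjoint edge at $c'$.

The vertical edge at $c'$ ends on the $x$-axis, and by symmetry we may assume that it is $c'a$. Then $a'b$ is parallel to $c'b'$, the edge $c'a'$ is horizontal, and $ab'$ is parallel to $c'b$. Normalize so that
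\[ c'=(1,1),\quad a=(1,0),\quad a'=(0,1),\quad b=(\beta,0),\quad b'=(0,\gamma). \]
We get $\beta(\gamma-1)=1=\gamma(\beta-1)$, so $\beta=\gamma$. The distinct lines $aa'$ and $bb'$ have slope $-1$, and $cc'$ has slope $1$. They are concurrent if and only if the characteristic is $2$.

\smallskip
{\it Case 4: Two opposite collinear faces.}
Rename their vertices $a_1,a_2,a_3$ and $a_1',a_2',a_3'$, with indices modulo $3$ and exceptional secants $a_ia_i'$. The remaining edges $a_ia_j'$, $i\ne j$, form a hexagon, and none of them is parallel to one of the two faces.

Suppose first that the faces are not parallel, say $a_i=(s_i,0)$ and $a_i'=(0,t_i)$ with $s_it_i\ne 0$. The two other main directions are the two perfect matchings of the hexagon. So $t_{i+1}=\lambda s_i$ and $t_{i+2}=\mu s_i$ with constants $\lambda,\mu$. Then $t_{i+1}/t_i=\mu/\lambda$, and $t_i/s_i=\lambda^2/\mu$ for all $i$. The exceptional secants are parallel.

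Now suppose that the faces are parallel, say $a_i=(s_i,0)$ and $a_i'=(t_i,1)$. The exceptional secants are concurrent if and only if the three points $(s_i,t_i)$ are collinear. The three other main directions divide the hexagon into three pairs of disjoint edges. Up to relabelling there are two such divisions.
\begin{itemize}
\item[(a)] Each $a_ia_j'$ is paired with $a_ja_i'$. Then $s_i+t_i$ is independent of $i$, and the exceptional secants are concurrent.
\item[(b)] The pairs are $\{a_1a_3',a_3a_1'\}$, $\{a_1a_2',a_2a_3'\}$, $\{a_2a_1',a_3a_2'\}$. Then $s_1+t_1=s_3+t_3$, whereas $s_2+t_2=s_1+t_3\ne s_3+t_3$. The exceptional secants are not concurrent.
\end{itemize}

\smallskip
{\it Case 5: At least three collinear faces, no two of them opposite.}
We may assume that they are among $abc$, $ab'c'$, $a'bc'$, $a'b'c$. These four faces partition the edges. If one of them were not collinear, then some main direction would occur only among its three pairwise nonparallel edges, hence at most once. So all four are collinear. The exceptional secants are then the diagonals of a complete quadrilateral. These are concurrent if and only if the characteristic is $2$.
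\end{proof}

\section{An infinite series of examples}\label{series}

In this section $K=\CC$. An {\it $n$-pair} consists of two arrangements of $n$ lines with isomorphic lattices, one stable and one not semistable. The following construction extends \cite[Prop.\ 4.1]{AAS}, which is the case $h=2$.

\begin{propo}\label{comp}
For all $u,h\ge 2$ there is a $(2uh+4)$-pair.
\end{propo}
\begin{proof}
Let $\mu_h$ be the group of $h$-th roots of unity, let $\zeta$ be a primitive $uh$-th root of unity, and put $\eta=\zeta^{-u}\in\mu_h$. For $g\in\{2,\zeta\}$ set
\[ V=\{1\}\cup g\mu_h,\qquad W=\{1\}\cup\bigcup_{i=1}^{u-1}g^i\mu_h,\qquad
\Sigma=\Big(\bigcup_{i=1}^{u}g^i\mu_h\Big)\setminus\{\eta g^u\}. \]
Define $\Ac_g$ as in Section \ref{pencil} by
\[ X=\{(0,0)\}\cup\{(v^{-1},0)\mid v\in V\}\cup\{(0,w)\mid w\in W\}. \]
The main directions are the two axes and the slopes $-\sigma$, $\sigma\in\Sigma$. Thus $m=uh+1$ and $N=uh+3$.

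The secants other than the axes are ordinary and have slopes $-vw$. For both values of $g$ the cosets $g^i\mu_h$, $1\le i\le u$, are distinct, and $1\notin\Sigma$. Hence the relations $vw=\sigma$ with $\sigma\in\Sigma$ are the same for both values, and $L(\Ac_2)\cong L(\Ac_\zeta)$.

There are $h+1$ exceptional secants: one of slope $-1$, and $h$ parallel ones of slope $-\eta g^u$. Since $h\ge 2$, they are concurrent if and only if $\eta g^u=1$. Prop.\ \ref{sec} gives $\mdr\Ac_\zeta\le uh+1$ and $\mdr\Ac_2\ge uh+2$.
\end{proof}

For the remaining even numbers we use two results of \cite{AAS}.

\begin{theor}[{\cite[Thm.\ 1.2, Lemma 5.1]{AAS}}]\label{aas}
For all $u,k\ge 2$ there are complex arrangements $\Ac,\Bc$ of $k(4u+1)+3$ lines with isomorphic lattices and
\[ \mdr\Ac=2ku+1,\qquad \mdr\Bc=2ku+k+1. \]
If one adds to a complex arrangement of at least two lines a line which meets them in distinct points, then $\mdr$ increases by one.
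\end{theor}

\begin{corol}\label{odd}
For every odd $s\ge 9$ with $s\ne 11,15$ there is a $(2s+4)$-pair.
\end{corol}
\begin{proof}
We need $\mdr\Ac\le s+1<\mdr\Bc$.

If $s=4u+1$, take $k=2$ and add one general line. The minimal degrees become $s+1$ and $s+3$.

If $s=4k+3$, then $k\ge 4$, and we take $u=2$. We start with $9k+3$ lines and minimal degrees $4k+1$ and $5k+1$. For $k\le 7$ add $7-k$ general lines. The minimal degrees become $3k+8\le s+1$ and $4k+8$. For $k>7$ delete $k-7$ corresponding lines from both arrangements. By Lemma \ref{del}(1), the minimal degrees are then at most $4k+1$ and at least $4k+8$.
\end{proof}

\section{Summary}

\begin{theor}\label{main}
Let $\Ac$ and $\Bc$ be arrangements of $n\le 10$ lines over the same field with isomorphic intersection lattices. If $\Ac$ is not semistable, then $\mdr\Bc=\mdr\Ac$. In particular, $\Ac$ is semistable if and only if $\Bc$ is.
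\end{theor}
\begin{proof}
Assume that there is a bad triple. Choose a minimal one $(\Ac_0,\Bc_0,r)$ and a point $P$ as in Prop.\ \ref{shape}. By Prop.\ \ref{sec}(3), the exceptional secants of $\Ac_0$ are parallel in the first alternative of Prop.\ \ref{shape}(4) and concurrent in the second. By Prop.\ \ref{two} and Prop.\ \ref{three}, the same holds for $\Bc_0$. Now Prop.\ \ref{sec}(2) gives $\mdr\Bc_0\le r$, a contradiction. So there is no bad triple.

If $\Ac$ is not semistable, then $r=\mdr\Ac$ satisfies $2r+2\le n$. Hence $\mdr\Bc\le\mdr\Ac$, and equality follows by symmetry.
\end{proof}

\begin{corol}
The least number of complex lines for which semistability is not combinatorial is twelve.
\end{corol}
\begin{proof}
For $n\le 10$ use Thm.\ \ref{main}. By \cite[Thm.\ 1.1]{AS} the generic splitting type is combinatorial for $n\le 20$. Its smaller entry is the minimum of $\mdr\Ac$ and $\lfloor (n-1)/2\rfloor$, which settles $n=11$. A $12$-pair is given in \cite{AAS}, or by Prop.\ \ref{comp} with $u=h=2$.
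\end{proof}

\begin{corol}
Let $n$ be even and $n\notin\{14,18,26\}$. Semistability, or equivalently stability, is combinatorial for arrangements of $n$ complex lines if and only if $n\le 10$.
\end{corol}
\begin{proof}
For $n\le 10$ this is Thm.\ \ref{main}. Otherwise write $n=2s+4$ with $s\ge 4$. If $s$ is composite, use Prop.\ \ref{comp}. If $s$ is prime, then $s\ge 13$ and Cor.\ \ref{odd} applies.
\end{proof}

\end{document}
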